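\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathpazo,booktabs,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\what}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\title{Optimality of the $E_8$ and Leech lattice codes among all bosonic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gottesman--Kitaev--Preskill codes built from the $E_8$ and Leech lattices have the largest distance, and the best error exponents under weak photon loss and weak Gaussian displacement noise, among all bosonic codes of the same dimension on $4$ and $12$ modes.
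\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gottesman, Kitaev, and Preskill \cite{gkp} showed how to protect a finite-dimensional quantum system inside $N$ oscillators by means of a lattice in the phase space $\bR^{2N}$.
These \emph{GKP codes} were designed against small displacements, but they also perform very well against photon loss \cite{albert}.
On the basis of numerical optimization for one mode, Noh, Albert, and Jiang \cite{noh} suggested that the GKP codes of the densest lattices may be optimal for the loss channel.
The difficulty is that a competing code can be an arbitrary subspace of $\cH = L^2(\bR^N)$, with no periodicity and no bound on its energy.

A $K$-dimensional code is an isometry $V\colon \bC^K \to \cH$.
It has \emph{distance at least $d$} if $V^* D(\xi) V$ is a scalar matrix for every displacement $D(\xi)$ with $|\xi| < d$.
(Section \ref{sec:prelim} fixes the normalizations.)
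Throughout the paper we assume
\[
    N \in \{4, 12\}, \qquad K \geq 2, \qquad \text{and put} \qquad n = 2N, \quad r_4 = \sqrt{2}, \quad r_{12} = 2, \quad d_K = r_N K^{-1/n}.
\]
We call $K$ \emph{admissible} if $K = m^{N/2}$, where $m \geq 2$ is a sum of three squares.
For such $K$, the $E_8$ or Leech lattice gives an ideal GKP code of distance $d_K$.
The smallest examples encode two qubits in four modes and six qubits in twelve modes.

Burchards \cite{burchards} proved a quantum version of the Cohn--Elkies bound \cite{ce} and argued that no code can exceed the distance $d_K$.
His argument depends on two assumptions about the magic functions of Viazovska \cite{viazovska} and Cohn--Kumar--Miller--Radchenko--Viazovska \cite{ckmrv}, which he supported by plots.
The statement is also recorded as conditional in the later work of Xiao \cite{xiao}.
Our first theorem makes it unconditional.

\begin{theorem}
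\label{thm:distance}
No $K$-dimensional code on $N$ modes has distance greater than $d_K$.
If $K$ is admissible, there are codes with distance arbitrarily close to $d_K$.
\end{theorem}

The distance alone does not determine how a code performs against physical noise.
For a channel $\cN$ on $\cH$, let $\varepsilon_K(\cN)$ be the infimum of the entanglement infidelity over all encodings of a $K$-dimensional system and all recoveries.
Let $\cL_\gamma$ be the pure-loss channel with loss probability $\gamma$, and let $\cG_s$ be the Gaussian displacement channel with noise parameter $s$.

\begin{theorem}
\label{thm:exponent}
We have
\begin{align}
    \limsup_{\gamma \to 0^+} \, \gamma \log \frac{1}{\varepsilon_K(\cL_\gamma)} &\leq \pi d_K^2, \label{eqn:loss} \\
    \limsup_{s \to 0^+} \, s \log \frac{1}{\varepsilon_K(\cG_s)} &\leq \frac{\pi d_K^2}{4}. \label{eqn:shift}
\end{align}
If $K$ is admissible, then both limits exist and equality holds in both, and these exponents are achieved by normalizable versions of the $E_8$ or Leech lattice GKP code.
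\end{theorem}

For example, the optimal infidelity for two qubits sent through four lossy modes is $\exp(-(\sqrt{2}\pi + o(1))/\gamma)$.
The performance of the GKP codes themselves was analyzed in \cite{gkp,hp} for displacement noise and by Zheng, He, Lee, Noh, and Jiang \cite{zheng} for loss.
The new part of Theorem \ref{thm:exponent} is that nothing does better, even if the code depends on the noise strength.
The theorem concerns exponents, and we make no claim of exact optimality at a fixed noise strength.

Both theorems rest on the following comparison between a magic function and its Fourier transform.

\begin{theorem}
\label{thm:magic}
Let $f$ be the magic function on $\bR^n$, and put $\lambda_4 = \sqrt{0.71}$ and $\lambda_{12} = \sqrt{0.9}$. Then
\begin{equation}
    \label{eqn:magic}
    f(r) \leq \what{f}(\lambda r) \qquad \text{for all } r \geq 0 \text{ and } 0 \leq \lambda \leq \lambda_N.
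\end{equation}
\end{theorem}

The inequality fails for $\lambda = 1$, because $f$ has a simple zero at $r_N$ and $\what{f}$ has a double zero there.
What matters for us is that $\lambda_N^N > \frac{1}{2}$, so that every $K \geq 2$ is covered (see Remark \ref{rem:burchards}).
The content of \eqref{eqn:magic} lies in the range $r < r_N$, where the Laplace integral for $f$ diverges.
We split the modular kernels into $q$-series with nonnegative coefficients, so that each tail divided by its leading term is monotone and can be bounded by its value at $\tau = i$ (Section \ref{sec:positive}).
This use of special values follows Romik \cite{romik}, and the positivity of one of the series comes from a Serre derivative identity of Lee \cite{lee}.
What remains are polynomial inequalities of small degree (Sections \ref{sec:8} and \ref{sec:24}).

Theorem \ref{thm:exponent} needs a second ingredient.
The linear programming bound is a statement about Hilbert--Schmidt norms, and it degenerates when a code spreads over a large region of phase space.
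Fidelity, on the other hand, controls trace norms.
In Section \ref{sec:lp} we reweight the code by a band-limited operator and obtain an $L^1$ version of the bound, with a constant independent of the energy (Proposition \ref{prop:l1}).
We apply it to the two channels in Section \ref{sec:exponents}.

\section{Preliminaries}
\label{sec:prelim}

We write $\what{g}(y) = \int g(\xi) e^{-2\pi i \xi \cdot y} \dd \xi$.
For operators, $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ are the operator, trace, and Hilbert--Schmidt norms.
The letters $c$ and $C$ denote positive constants which may change from line to line, and which never depend on the code or on the noise strength.

\subsection{Displacement operators}

A reference for this subsection is \cite[Chapter 1]{folland}.
Let $\omega(\xi, y) = \xi \cdot Jy$ be the standard symplectic form on $\bR^n$.
The unitaries $D(\xi)$ on $\cH$ and the vacuum vector $e_0$ satisfy
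\begin{equation}
    \label{eqn:weyl}
    D(\xi) D(y) = e^{\pi i \omega(\xi, y)} D(\xi + y)
\end{equation}
and $\langle e_0, D(\xi) e_0 \rangle = e^{-\pi |\xi|^2 / 2}$.
Lengths in \cite{burchards} are $\sqrt{2\pi}$ times ours.
The coherent states $e_z = D(z) e_0$ satisfy $|\langle e_z, e_y \rangle| = e^{-\pi |z - y|^2/2}$ and $\int |e_z\rangle\langle e_z| \dd z = I$.
For a trace class operator $X$ and for $h \in L^1(\bR^n)$, put
\[
    \chi_X(\xi) = \tr(X D(\xi)), \quad Q_X(z) = \langle e_z, X e_z \rangle, \quad \Op(h) = \int h(z) |e_z\rangle\langle e_z| \dd z, \quad \widetilde{h}(\xi) = \int h(z) e^{2\pi i \omega(\xi, z)} \dd z.
\]
The map $X \mapsto \chi_X$ is an isometry from the Hilbert--Schmidt norm to $L^2$, with inverse $X = \int \chi_X(\xi) D(-\xi) \dd \xi$. Moreover,
\begin{equation}
    \label{eqn:husimi}
    \|Q_X\|_1 \leq \|X\|_1, \qquad \widetilde{Q_X} = e^{-\pi |\xi|^2/2} \chi_X, \qquad \chi_{\Op(h)} = e^{-\pi |\xi|^2/2} \, \widetilde{h}.
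\end{equation}

\subsection{Channels and fidelity}

The two channels are given by
\[
    \chi_{\cL_\gamma(X)}(\xi) = e^{-\pi \gamma |\xi|^2/2} \chi_X(\sqrt{1 - \gamma} \, \xi), \qquad \cG_s(X) = \int s^{-N} e^{-\pi |\xi|^2 / s} D(\xi) X D(\xi)^* \dd \xi.
\]
We write $\cN^c$ for a complementary channel of $\cN$. One can take $\cL_\gamma^c = \cL_{1 - \gamma}$.
For a linear map $W$ defined on $\bC^K$, let $|W\rangle = \sum_j |j\rangle \otimes W|j\rangle$, and put $\Omega = K^{-1/2} |I\rangle$.
The \emph{infidelity} of an encoding channel $\mathcal{E}$ and a recovery channel $\mathcal{R}$ is
\[
    1 - \big\langle \Omega, (\mathrm{id} \otimes \mathcal{R} \cN \mathcal{E})(|\Omega\rangle\langle\Omega|) \, \Omega \big\rangle.
\]
We use the standard relation between recovery and decoupling from the environment \cite{sw}, in the following form.

\begin{lemma}
\label{lem:decoupling}
\begin{enumerate}
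    \item If some encoding and recovery have infidelity $\varepsilon$, then there is a linear map $W\colon \bC^K \to \cH$ with $\|W\|_2 = 1$ such that $\|\cN^c(W M W^*)\|_1 \leq 2 \sqrt{\varepsilon} \, \|M\|$ for all traceless matrices $M$.
    \item Let $V$ be a code and let $\sigma$ be a state. If $(\mathrm{id} \otimes \cN^c)(K^{-1}|V\rangle\langle V|)$ and $K^{-1} I \otimes \sigma$ have purifications with inner product $\beta$, then some recovery for $V$ has infidelity at most $1 - |\beta|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The encoded state is a mixture of unit vectors $|W\rangle$, and one of them gives infidelity at most $\varepsilon$.
Apply Stinespring isometries of the noise and the recovery to this vector.
The resulting pure state is within trace norm $2\sqrt{\varepsilon}$ of a state of the form $\Omega \otimes \phi$.
Now multiply the first tensor factor by $M^T$ and trace out everything except the environment of $\cN$.
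The first state gives $\cN^c(WMW^*)$ and the second gives $0$, which proves (1).
Part (2) follows from Uhlmann's theorem, since $K^{-1} I \otimes \sigma$ has a purification of the form $\Omega \otimes \phi$.
\end{proof}

\subsection{GKP codes}
\label{subsec:gkp}

Let $\Gamma \subset \bR^n$ be a lattice containing its $\omega$-dual with index $K^2$.
The ideal GKP code \cite{gkp,hp,cea} is a linear map $V_\Gamma$ from $\bC^K$ to the tempered distributions on $\bR^N$, such that $D(\mu) V_\Gamma = V_\Gamma P_\mu$ for $\mu \in \Gamma$, with unitary matrices $P_\mu$.
With a suitable normalization, it has the following two properties.
\begin{enumerate}
    \item[(G1)] If $\mathcal{F}$ is the Voronoi cell of $\Gamma$, then $b \otimes \phi \mapsto \int_{\mathcal{F}} \phi(y) D(y) V_\Gamma b \dd y$ is a multiple of a unitary map $Z\colon \bC^K \otimes L^2(\mathcal{F}) \to \cH$.
    \item[(G2)] For every matrix $M$, we have $V_\Gamma M V_\Gamma^* = K^{-1} \sum_{\mu \in \Gamma} \tr(M P_\mu^*) D(\mu)$ as forms on the Schwartz space.
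\end{enumerate}
Indeed, after a symplectic change of variables the codewords are tensor products of one-dimensional Dirac combs.
Then (G1) is the unitarity of the Zak transform, and (G2) is Poisson summation.

Let $L$ be the $E_8$ or Leech lattice, which is unimodular with minimal length $r_N$.
It is a lattice over the Hurwitz quaternions \cite{splag}, so it has three anticommuting isometries $I_1, I_2, I_3$ with $I_j^2 = -1$.
If $m = m_1^2 + m_2^2 + m_3^2$, then $S = \sum m_j I_j$ is skew-symmetric and $S^2 = -m$.
After an orthogonal transformation of $L$, we may assume $S = \sqrt{m} \, J$.
The $\omega$-dual of $\Gamma = m^{-1/4} L$ is then $S\Gamma$, which has index $m^N$ in $\Gamma$.
Hence for admissible $K = m^{N/2}$ we obtain a GKP code whose lattice $\Gamma$ has minimal length $d_K$.

\subsection{Magic functions}

Let $q = e^{2\pi i \tau}$, and let a prime on a $q$-series denote $q \frac{\mathrm{d}}{\mathrm{d}q}$.
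We use the normalized Eisenstein series $E_2, E_4, E_6$, the discriminant $\Delta = \eta^{24}$, and
\[
    H_2 = \Big(\sum_{k \in \mathbb{Z}} q^{(k + 1/2)^2/2}\Big)^4, \qquad H_3 = \Big(\sum_{k \in \mathbb{Z}} q^{k^2/2}\Big)^4, \qquad H_4 = \Big(\sum_{k \in \mathbb{Z}} (-1)^k q^{k^2/2}\Big)^4.
\]
For $n = 8$, put $\mathsf{C} = 120$ and
\begin{align*}
    \Phi_0 &= \frac{E_4^2}{\Delta}, & \Phi_1 &= \frac{E_4 E_4'}{2\Delta}, & \Phi_2 &= \frac{(E_4')^2}{16\Delta}, \\
    \Psi_0 &= \frac{H_3^5 + H_4^5}{2\Delta}, & \Psi_1 &= \frac{20 (H_3^2 - H_4^2)}{\eta^{12}}, & \Psi_2 &= \frac{H_2^3 (2H_2^2 + 5H_3H_4)}{4\Delta}.
\end{align*}
For $n = 24$, put $\mathsf{C} = 131040$ and
\begin{align*}
    \Phi_0 &= \frac{2E_4^3}{\Delta^2} + \frac{3600}{\Delta}, & \Phi_1 &= \frac{E_4^2 E_4'}{\Delta^2} + \frac{600 E_2}{\Delta}, & \Phi_2 &= \frac{\mathsf{F}}{1728 \Delta^2}, \\
    \Psi_0 &= \frac{H_3^7 + H_4^7}{\Delta^2}, & \Psi_1 &= \frac{56 (H_3^4 - H_4^4)}{\eta^{36}}, & \Psi_2 &= \frac{H_2^5 (2H_2^2 + 7H_3H_4)}{2\Delta^2},
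\end{align*}
where $\mathsf{F} = (49E_4^3 - 25E_6^2) E_2^2 - 48 E_2 E_4^2 E_6 - 25 E_4^4 + 49 E_4 E_6^2$.
In both cases we substitute $q = e^{-u}$ with $u > 0$ and define
\[
    \Phi(u) = \frac{\Phi_0 - u \Phi_1 + u^2 \Phi_2}{\mathsf{C}}, \qquad \Psi(u) = \frac{\Psi_0 - \Psi_1 - \Psi_2}{\mathsf{C}}.
\]

\begin{theorem}[Viazovska \cite{viazovska}; Cohn et al.\ \cite{ckmrv}]
\label{thm:known}
There is a radial Schwartz function $f$ on $\bR^n$ with $f(0) = \what{f}(0) = 1$, with $\what{f} \geq 0$, and with $f(r) \leq 0$ for $r \geq r_N$.
The functions $F(x) = f(\sqrt{2x})$ and $G(x) = \what{f}(\sqrt{2x})$ are analytic on $x > 0$, and for $x > 2$ they are given by
\begin{equation}
    \label{eqn:laplace}
    F(x) = -\frac{\sin^2 \pi x}{\pi^2} \int_0^\infty (\Psi + \Phi) e^{-xu} \dd u, \qquad G(x) = \frac{\sin^2 \pi x}{\pi^2} \int_0^\infty (\Psi - \Phi) e^{-xu} \dd u.
\end{equation}
Moreover, $\Psi(u) \pm \Phi(u) > 0$ for all $u > 0$.
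\end{theorem}

To compare with those papers, set $u = 2\pi t$.
The identities $H_3 = H_2 + H_4$ and $H_2H_3H_4 = 16\eta^{12}$ show that $\mathsf{C}\Psi$ is their $\psi_I(it)$.
The transformation law of $E_2$ shows that $\mathsf{C}\Phi$ is $\frac{\pi^2}{36} t^2 \phi_0(i/t)$ for $n = 8$, and $-\frac{\pi^2}{432} t^{10} \varphi(i/t)$ for $n = 24$.

\section{Positive $q$-series}
\label{sec:positive}

In this section, we bound $F$ from above and $G$ from below by elementary functions.

\subsection{Positivity of the coefficients}

\begin{lemma}
\label{lem:coeff}
For $n = 8$ and $n = 24$, all the series $\Phi_j$ and $\Psi_j$ have nonnegative coefficients.
\end{lemma}
\begin{proof}
The series $\eta^{-1}$, $E_4$, $E_4'$, $H_2$, $H_3^k \pm H_4^k$, and $H_3H_4/\Delta = \eta(\tau)^{-8} \eta(2\tau)^{-8}$ have nonnegative coefficients.
This leaves only $\Phi_1$ and $\Phi_2$ for $n = 24$.
The constant term of $\Delta \Phi_1 = E_4^2 \cdot E_4'/\Delta + 600E_2$ is $840$, and for $k \geq 1$ its $k$-th coefficient is at least
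\[
    \sum_{j \mid k} (240 \cdot 480 j^7 - 14400 j) > 0.
\]
For $\Phi_2$, Lee \cite[Lemma 6.1]{lee} proved that the Serre derivative $\mathsf{F}' - \frac{7}{6} E_2 \mathsf{F}$ has nonnegative coefficients.
Hence so does
\[
    (\eta^{-28} \mathsf{F})' = \eta^{-28} \big(\mathsf{F}' - \tfrac{7}{6} E_2 \mathsf{F}\big).
\]
Since $\mathsf{F} = O(q^3)$, all exponents in $\eta^{-28}\mathsf{F}$ are positive, so its coefficients are nonnegative as well.
Multiplying by $\eta^{-20}$ gives the claim.
\end{proof}

\subsection{Tails of the kernels}

For a $q$-series $A$, let $A^+$ be the sum of its terms with positive exponent.
Define $\Phi^+$ and $\Psi^+$ by applying this operation to each $\Phi_j$ and $\Psi_j$.

\begin{lemma}
\label{lem:tail}
Put $c_8 = \frac{5}{2}$ and $c_{24} = \frac{5}{3}$. For $u \geq 2\pi$, we have $\Psi^+(u) \pm \Phi^+(u) \geq -c_n e^{\pi - u/2}$.
\end{lemma}
\begin{proof}
Let $A$ be one of the series in Lemma \ref{lem:coeff}, and write $A^+ = \alpha q^k + \cdots$.
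The quotient $A^+/q^k$ is increasing in $q$, so for $u \geq 2\pi$ it lies between $\alpha$ and its value at $\tau = i$.
These bounds are listed in Table \ref{tab:series} in the appendix.
For $n = 8$ they give
\[
    \Psi^+ + \Phi^+ \geq -53.2 q^{1/2} + (30u^2 - 308u + 1196) q, \qquad \Psi^+ - \Phi^+ \geq -53.2 q^{1/2} - (33.6u^2 - 282u + 77) q,
\]
and for $n = 24$ they give
\[
    \Psi^+ + \Phi^+ \geq -35.3 q^{1/2} + (16u^2 - 197u + 754) q, \qquad \Psi^+ - \Phi^+ \geq -35.3 q^{1/2} - (19u^2 - 173u + 116) q.
\]
In each line, the first quadratic has negative discriminant and is therefore positive.
The second quadratic times $e^{-u/2}$ has its maximum on $[2\pi, \infty)$ at $u = 10.59\ldots$ for $n = 8$ and at $u = 10.86\ldots$ for $n = 24$.
These maxima are less than $4.4$ and $2.2$, respectively.
The lemma follows from $53.2 + 4.4 < \frac{5}{2} e^\pi$ and $35.3 + 2.2 < \frac{5}{3} e^\pi$.
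\end{proof}

Put $\ell_b(x) = x^{-2} + (2\pi - b) x^{-1}$, and define
\begin{align*}
    R_F &= \ell_{27/5}(x) + \frac{e^{2\pi}}{60(1 - x)}, & R_G &= \ell_3(x) && (n = 8), \\
    R_F &= \ell_{14347/2730}(x) + \frac{e^{2\pi}}{156} \ell_{584/105}(x - 1) + \frac{e^{4\pi}}{32760 (2 - x)}, & R_G &= \ell_{205/78}(x) + \frac{e^{2\pi}}{156} \ell_{20/3}(x - 1) && (n = 24).
\end{align*}

\begin{proposition}
\label{prop:bounds}
For all nonintegral $x > 0$,
\[
    F(x) \leq \frac{\sin^2 \pi x}{\pi^2} e^{-2\pi x} \left(R_F(x) + \frac{c_n}{x + \frac{1}{2}}\right), \qquad G(x) \geq \frac{\sin^2 \pi x}{\pi^2} e^{-2\pi x} \left(R_G(x) - \frac{c_n}{x + \frac{1}{2}}\right).
\]
\end{proposition}
\begin{proof}
As in \cite[Section 4]{ckmrv}, we split the integrals \eqref{eqn:laplace} at $u = 2\pi$.
After removing the tails from $-(\Psi + \Phi)$ and $\Psi - \Phi$, we are left with $u - \frac{27}{5} - \frac{e^u}{60}$ and $u - 3$ for $n = 8$, and with
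\[
    u - \frac{14347}{2730} + \frac{e^u}{156}\left(u - \frac{584}{105}\right) - \frac{e^{2u}}{32760} \qquad \text{and} \qquad u - \frac{205}{78} + \frac{e^u}{156}\left(u - \frac{20}{3}\right)
\]
for $n = 24$.
Their integrals against $e^{-xu}$ over $[2\pi, \infty)$ are $e^{-2\pi x} R_F(x)$ and $e^{-2\pi x} R_G(x)$.
The remaining integrals converge for all $x > 0$, so the resulting formulas hold there by analytic continuation.
On $[0, 2\pi]$ we use $\Psi \pm \Phi > 0$, and for the tails we use Lemma \ref{lem:tail}.
\end{proof}

By Theorem \ref{thm:known} and continuity, it suffices to prove \eqref{eqn:magic} in the form
\begin{equation}
    \label{eqn:goal}
    F(x) \leq G(y) \qquad \text{for } 0 < x < r_N^2/2 \text{ and } 0 < y \leq \lambda_N^2 x.
\end{equation}

\section{8-dimensional inequality}
\label{sec:8}

Let $n = 8$ and $S(x) = \frac{\sin \pi x}{\pi x}$.
We insert $\frac{x}{x + 1/2} \leq \frac{1}{4} + \frac{x}{2}$ into Proposition \ref{prop:bounds} and round each coefficient in the safe direction.
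For $0 < x, y < 1$, this gives
\begin{align}
    F(x) &\leq S(x)^2 e^{-2\pi x} \frac{A(x)}{1 - x}, & A(x) &= 1 + 0.51x + 8.67x^2 - 1.25x^3, \label{eqn:F8} \\
    G(y) &\geq S(y)^2 e^{-2\pi y} B(y), & B(y) &= 1 + 2.65y - 1.25y^2. \label{eqn:G8}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:magic} for $n = 8$]
On $[0, 1]$ the function $S$ is decreasing and $B'/B \leq 2.65 < 2\pi$.
So the right side of \eqref{eqn:G8} is decreasing, and we may take $y = 0.71x$ when comparing the two bounds.
We have
\[
    \log \frac{S(y)^2}{S(x)^2} = \sum_{j \geq 1} 2\zeta(2j) (1 - 0.71^{2j}) \frac{x^{2j}}{j} \geq -1.6 \log(1 - x^2),
\]
as one checks separately for $j = 1$, $j = 2$, and $j \geq 3$.
Also $(1 - x^2)^{0.6} \leq 1 - 0.6x^2$ and $2\pi(x - y) \geq 1.82x$.
Hence it is enough to prove
\[
    (1 + x)(1 - 0.6x^2) A(x) \leq e^{1.82x} B(0.71x).
\]
On $[0, 1]$, the left side is at most $1 + 1.51x + 8.58x^2 + 6.52x^3 - 6.75x^4$, and the right side is at least
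\[
    (1 + 1.82x + 1.65x^2 + x^3 + 0.45x^4)(1 + 1.88x - 0.64x^2) \geq 1 + 3.7x + 4.43x^2 + 2.93x^3 + 1.19x^4.
\]
The difference of these two quartics is
\[
    x (2.19 - 4.15x - 3.59x^2 + 7.94x^3) \geq x (x - 0.6)^2 (7.94x + 5.938) \geq 0. \qedhere
\]
\end{proof}

\section{24-dimensional inequality}
\label{sec:24}

Let $n = 24$. We reuse the letters $S$, $A$, and $B$, and now put
\[
    S(x) = \frac{\sin \pi x}{\pi x (1 - x)(2 - x)} = \prod_{k \geq 2} \left(1 - \frac{(x - 1)^2}{k^2}\right).
\]
The product formula gives
\begin{equation}
    \label{eqn:logS}
    (\log S^2)'(x) \leq 3 \quad \text{on } [0, 2], \qquad (\log S^2)'(x) \leq -4(\zeta(2) - 1)(x - 1) \quad \text{on } [1, 2].
\end{equation}
We insert $\frac{x}{x + 1/2} \leq \frac{4}{5}$ into Proposition \ref{prop:bounds} and round as before.
For $0 < x, y < 2$, this gives
\begin{align}
    F(x) &\leq S(x)^2 e^{-2\pi x} (2 - x) A(x), & A(x) &= 2 - 0.27x + 2.87x^2 - 5.06x^3 + 3.92x^4, \label{eqn:F24} \\
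    G(y) &\geq S(y)^2 e^{-2\pi y} (2 - y)^2 B(y), & B(y) &= 1 + 0.3y + 1.1y^2 + y^3. \label{eqn:G24}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:magic} for $n = 24$]
By \eqref{eqn:logS} and $B'/B \leq 3$, the right side of \eqref{eqn:G24} is decreasing, so we may take $y = 0.9x$.
Then $B(y) \geq B_0(x) := 1 + 0.27x + 0.89x^2 + 0.72x^3$, and it is enough to prove
\begin{equation}
    \label{eqn:goal24}
    A(x) \leq \frac{(2 - 0.9x)^2}{2 - x} \, e^{E(x)} B_0(x), \qquad \text{where } E(x) = 0.2\pi x + \log \frac{S(0.9x)^2}{S(x)^2}.
\end{equation}

First suppose $x \leq \frac{10}{9}$.
The first bound in \eqref{eqn:logS} gives $E(x) \geq 0.32x$, and $(2 - 0.9x)^2 \geq (2 - x)(2 - 0.8x)$.
So \eqref{eqn:goal24} follows from
\begin{align*}
    (2 - 0.8x)(1 + 0.32x) B_0(x) - A(x) &\geq x \big(0.65 - 1.39x + (6.28 - 4.27x - 0.19x^2) x^2\big) \\
    &\geq x (0.65 - 1.39x + 1.3x^2) \geq 0.
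\end{align*}

Now suppose $\frac{10}{9} \leq x < 2$, and put $v = x - 1$. The second bound in \eqref{eqn:logS} gives
\[
    E(x) \geq 0.2\pi x + 1.289 (0.19x^2 - 0.2x) \geq 0.61 + 0.86v + 0.24v^2.
\]
Also $(2 - 0.9x)^2 = (0.2 + 0.9(2 - x))^2 \geq 0.72 (2 - x)$.
Expanding the exponential in powers of $v$, we see that the right side of \eqref{eqn:goal24} is at least
\[
    (1.3 + 1.1v + 0.8v^2 + 0.4v^3)(2.88 + 4.21v + 3.05v^2 + 0.72v^3) \geq 3.74 + 8.64v + 10.9v^2 + 8.81v^3 + 4.91v^4.
\]
On the other hand, $A(x) = 3.46 + 5.97v + 11.21v^2 + 10.62v^3 + 3.92v^4$.
The difference is
\[
    0.28 + 2.67v - 0.31v^2 - 1.81v^3 + 0.99v^4,
\]
which is positive for $0 \leq v \leq 1$.
\end{proof}

\section{Linear programming bounds for bosonic codes}
\label{sec:lp}

Fix a Hilbert--Schmidt orthonormal basis $M_1, \dots, M_{K^2 - 1}$ of the traceless $K \times K$ matrices.

\subsection{The $L^2$ bound}

The identity \eqref{eqn:macwilliams} below is Burchards's continuous version \cite{burchards} of the Shor--Laflamme identity \cite{sl}, and the choice of test function is also his.

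\begin{lemma}
\label{lem:l2}
For each $d > d_K$ there is a constant $C$ such that every linear map $W\colon \bC^K \to \cH$ satisfies
\[
    \int Q_{WW^*}(z)^2 \dd z \leq C \sum_j \int_{|\xi| < d} |\chi_{W M_j W^*}(\xi)|^2 \dd \xi.
\]
\end{lemma}
\begin{proof}
Put $X = WW^*$ and
\[
    b(\xi) = \|W^* D(\xi) W\|_2^2 = K^{-1} |\chi_X(\xi)|^2 + \sum_j |\chi_{W M_j W^*}(\xi)|^2.
\]
Since $b(\xi) = \tr(X D(\xi) X D(\xi)^*) = \int |\chi_X(y)|^2 e^{2\pi i \omega(\xi, y)} \dd y$, every radial Schwartz function $g$ satisfies
\begin{equation}
    \label{eqn:macwilliams}
    \int g \, b = \int \what{g} \, |\chi_X|^2.
\end{equation}
Let $\lambda = d^2/r_N^2$, so that $K\lambda^N > 1$.
Because $\lambda_N^N > \frac{1}{2} \geq K^{-1}$, we may decrease $d$ and assume $\lambda \leq \lambda_N$.
Take $g(\xi) = f(|\xi|/\sqrt{\lambda})$.
Then $g \leq 0$ for $|\xi| \geq d$, and $\what{g}(\xi) = \lambda^N \what{f}(\sqrt{\lambda} \, |\xi|) \geq 0$.
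Theorem \ref{thm:magic} says that $g \leq \lambda^{-N} \what{g}$. Hence \eqref{eqn:macwilliams} gives
\begin{equation}
    \label{eqn:lp}
    \left(1 - \frac{1}{K\lambda^N}\right) \int \what{g} \, |\chi_X|^2 \leq \sum_j \int g \, |\chi_{W M_j W^*}|^2 \leq C \sum_j \int_{|\xi| < d} |\chi_{W M_j W^*}|^2.
\end{equation}

Next, let $\vartheta = (v * v) e^{-\pi|\xi|^2}$, where $v \geq 0$ is a nonzero smooth radial function with support so small that $\vartheta \leq C \what{g}$.
The function $\what{v}^{\,2}$ is even and nonnegative, so
\[
    \what{\vartheta}(\xi) = e^{-\pi|\xi|^2} \int \what{v}(y)^2 e^{-\pi|y|^2} \cosh(2\pi \xi \cdot y) \dd y \geq c \, e^{-\pi|\xi|^2}.
\]
Using \eqref{eqn:husimi}, the positivity of $b$, and \eqref{eqn:macwilliams} twice, we get
\[
    \int Q_X^2 = \int e^{-\pi|\xi|^2} |\chi_X|^2 = \int e^{-\pi|\xi|^2} b \leq C \int \what{\vartheta} \, b = C \int \vartheta \, |\chi_X|^2 \leq C \int \what{g} \, |\chi_X|^2.
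\]
Together with \eqref{eqn:lp}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Suppose that $V$ has distance at least $d > d_K$.
For $W = V$, the right side in Lemma \ref{lem:l2} vanishes, which is impossible because $\int Q_{VV^*} = K$.

For admissible $K$, take $\Gamma$ as in Section \ref{subsec:gkp}. Its Voronoi cell contains the ball of radius $d_K/2$.
Let $\delta > 0$ be small, let $\phi$ be a unit vector of $L^2(\mathcal{F})$ supported in $|y| < \delta$, and put $Vb = Z(b \otimes \phi)$.
By (G1) and \eqref{eqn:weyl},
\begin{equation}
    \label{eqn:correct}
    D(\xi) V b = Z(b \otimes \phi_\xi) \qquad \text{for } |\xi| < d_K/2 - \delta,
\end{equation}
where $\phi_\xi$ does not depend on $b$.
So $V^* D(2\xi) V = (D(-\xi)V)^* D(\xi) V$ is scalar for these $\xi$, and $V$ has distance at least $d_K - 2\delta$.
\end{proof}

\begin{remark}
\label{rem:burchards}
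In the units of \cite{burchards}, Theorem \ref{thm:magic} proves the assumed bounds on the quotients of magic functions for distances up to $3.254$ when $N = 4$ and up to $4.882$ when $N = 12$.
His bounds for approximate error detection are therefore unconditional in these ranges as well.
His numerical ranges extend further, to about $3.4286$ and $4.9193$.
We do not treat the remaining intervals, which lie beyond the distance of every code with $K \geq 2$.
\end{remark}

\subsection{The $L^1$ bound}

The left side in Lemma \ref{lem:l2} can be arbitrarily small when $\|W\|_2 = 1$.
The next proposition removes this defect.
The weighted estimates in its proof are of the kind used for Toeplitz operators on modulation spaces \cite{gt}.

\begin{proposition}
\label{prop:l1}
For each $\rho > d_K$ there is $c > 0$ with the following property.
Let $W\colon \bC^K \to \cH$ be linear with $\|W\|_2 = 1$, and let $h_j \in L^1(\bR^n)$ satisfy $\chi_{W M_j W^*}(\xi) = \chi_{\Op(h_j)}(\xi)$ for $|\xi| < \rho$.
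Then $\sum_j \|h_j\|_1 \geq c$.
\end{proposition}
\begin{proof}
Fix $d \in (d_K, \rho)$, and fix $\delta \in (0, 1)$ so small that $d + 4\delta < \rho$ and
\begin{equation}
    \label{eqn:delta}
    \int \big((1 + \delta|y|)^n - 1\big) e^{-\pi|y|^2/2} \dd y \leq \frac{1}{2}.
\end{equation}
Fix also a Schwartz function $\varphi$ with $0 \leq \varphi \leq \varphi(0) = 1$ such that $\widetilde{\varphi}$ is supported in $|\xi| \leq \delta$.
Let $w \geq \sum_j |h_j|$ be any integrable function with $\alpha := \int w > 0$.
It suffices to show that $\alpha \geq c$.

We first construct a weight. Put
\[
    \kappa(z) = (1 + \delta|z|)^{-4n}, \qquad t_0 = (w * \kappa)^{-1/4}, \qquad t = t_0 * \varphi.
\]
Since $\kappa(z) \leq (1 + \delta|z - y|)^{4n} \kappa(y)$, both $t_0$ and $t$ satisfy
\begin{equation}
    \label{eqn:slow}
    t(y) \leq (1 + \delta|z - y|)^n \, t(z).
\end{equation}
In particular, $c \, t_0 \leq t \leq C t_0$, and so
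\begin{equation}
    \label{eqn:weight}
    \int t^{-4} \leq C\alpha, \qquad t^4 \cdot (w * \kappa) \leq C.
\end{equation}
For $R \geq 1$, let $t_R(z) = t(z) \varphi(z/R)$ and $T = \Op(t_R)$.
Then $t_R$ is integrable, $0 \leq t_R \leq t$, and $\widetilde{t_R}$ is supported in $|\xi| \leq 2\delta$.
The constants below do not depend on $R$.

We now apply Lemma \ref{lem:l2} to $TW$.
By \eqref{eqn:husimi}, the self-adjoint operator $T$ is an integral of displacements of length at most $2\delta$.
Hence for every trace class $X$, the values of $\chi_{TXT}$ on $|\xi| < d$ depend only on the values of $\chi_X$ on $|\xi| < \rho$.
It follows that
\[
    \int_{|\xi| < d} |\chi_{T W M_j W^* T}|^2 \leq \|T \Op(h_j) T\|_2^2 \leq \iint w(z) w(z') \, |\langle T e_z, T e_{z'} \rangle|^2 \dd z \dd z'.
\]
By \eqref{eqn:slow},
\[
    |\langle T e_z, T e_{z'} \rangle| \leq \iint t(y) t(y') \, e^{-\frac{\pi}{2}(|z - y|^2 + |y - y'|^2 + |y' - z'|^2)} \dd y \dd y' \leq t(z)^2 \, k(z - z'),
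\]
where $k$ is a convolution of three fixed rapidly decreasing functions.
Thus $k^2 \leq C\kappa$, and by \eqref{eqn:weight} the preceding double integral is at most $C \int w \, t^4 \, (w * \kappa) \leq C\alpha$.
Choose a column $\psi$ of $W$ with $\|\psi\| \geq K^{-1/2}$.
Since $Q_{TWW^*T}(z) \geq |\langle e_z, T\psi \rangle|^2$, Lemma \ref{lem:l2} gives
\[
    \int |\langle e_z, T\psi \rangle|^4 \dd z \leq C\alpha.
\]

As $R \to \infty$, dominated convergence shows that $\langle e_z, T\psi \rangle$ tends pointwise to
\[
    U(z) = \int t(y) \langle e_z, e_y \rangle \langle e_y, \psi \rangle \dd y.
\]
So $\|U\|_4^4 \leq C\alpha$ by Fatou's lemma.
On the other hand, \eqref{eqn:slow} gives
\[
    \left|\frac{U(z)}{t(z)} - \langle e_z, \psi \rangle\right| \leq \int \big((1 + \delta|z - y|)^n - 1\big) e^{-\pi|z - y|^2/2} \, |\langle e_y, \psi \rangle| \dd y.
\]
The function $z \mapsto \langle e_z, \psi \rangle$ has $L^2$ norm $\|\psi\|$.
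By Young's inequality and \eqref{eqn:delta}, the right side has $L^2$ norm at most $\frac{1}{2}\|\psi\|$.
Now H\"older's inequality and \eqref{eqn:weight} yield
\[
    \tfrac{1}{2} K^{-1/2} \leq \|U/t\|_2 \leq \|U\|_4 \, \|1/t\|_4 \leq C\alpha^{1/2}. \qedhere
\]
\end{proof}

To construct the functions $h_j$, we use the Fourier algebra norm $\|\widetilde{h}\|_{\cA} = \|h\|_1$.
It is submultiplicative, and it is invariant under translations, modulations, and dilations.

\begin{lemma}
\label{lem:algebra}
Let $p$ be a smooth function supported in $|\xi| \leq R$, and let $Y$ be trace class. Then
\[
    \|p \, \chi_Y\|_{\cA} \leq C (1 + R)^n \|p\|_{\cA} \|Y\|_1.
\]
\end{lemma}
\begin{proof}
Fix a smooth function $\phi$ supported in the unit ball with $\int \phi = 1$. By \eqref{eqn:weyl} and \eqref{eqn:husimi},
\[
    \|\phi(\cdot - y) \chi_Y\|_{\cA} = \|\phi \, \chi_{YD(y)}\|_{\cA} \leq \|\phi \, e^{\pi|\xi|^2/2}\|_{\cA} \, \|Q_{YD(y)}\|_1 \leq C\|Y\|_1.
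\]
Now multiply by $p$ and integrate over $|y| \leq R + 1$.
\end{proof}

\section{Error exponents}
\label{sec:exponents}

In this section, we prove Theorem \ref{thm:exponent}.
Fix $\rho' > \rho > d_K$, and fix a smooth function $\beta$ which equals $1$ on $|\xi| \leq \rho$ and has compact support in $|\xi| < \rho'$.
Given an encoding and a recovery with infidelity $\varepsilon$ for a channel $\cN$, take $W$ from Lemma \ref{lem:decoupling}(1), and put
\[
    X_j = W M_j W^*, \qquad Y_j = \cN^c(X_j).
\]
By that lemma, \eqref{eqn:husimi}, and Proposition \ref{prop:l1}, we have
\begin{equation}
    \label{eqn:common}
    \|Y_j\|_1 \leq 2\sqrt{\varepsilon}, \qquad \sum_j \|\beta \, e^{\pi|\xi|^2/2} \chi_{X_j}\|_{\cA} \geq c.
\end{equation}

\subsection{Photon loss}

\begin{proof}[Proof of \eqref{eqn:loss}]
For $\cN = \cL_\gamma$ we have $Y_j = \cL_{1 - \gamma}(X_j)$, and hence
\[
    \beta(\xi) e^{\pi|\xi|^2/2} \chi_{X_j}(\xi) = p(\xi) \, \chi_{Y_j}(\xi/\sqrt{\gamma}), \qquad p(\xi) = \beta(\xi) e^{\pi|\xi|^2/(2\gamma)}.
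\]
Bounding $\|p\|_{\cA}$ by the derivatives of $p$ of order at most $n$ gives $\|p\|_{\cA} \leq C\gamma^{-n} e^{\pi\rho'^2/(2\gamma)}$.
After a dilation, Lemma \ref{lem:algebra} applies with $R = \rho'/\sqrt{\gamma}$, and \eqref{eqn:common} gives
\[
    c \leq C \gamma^{-3N} e^{\pi\rho'^2/(2\gamma)} \sqrt{\varepsilon}.
\]
Therefore $\varepsilon_K(\cL_\gamma) \geq c \, \gamma^{6N} e^{-\pi\rho'^2/\gamma}$.
Since $\rho' > d_K$ is arbitrary, \eqref{eqn:loss} follows.
\end{proof}

For admissible $K$, equality in \eqref{eqn:loss} follows from the next proposition, because $\Gamma$ has minimal length $d_K$.
The exponent it gives, and the Gaussian computation behind it, appear in \cite{zheng}.
We include a short proof that does not use a perturbative expansion of the fidelity.

\begin{proposition}
Let $\Gamma$ be as in Section \ref{subsec:gkp}, and suppose that
\[
    \theta := \sum_{\mu \in \Gamma \setminus \{0\}} e^{-\pi(1 - \gamma)|\mu|^2/(2\gamma)} < 1.
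\]
Then $\varepsilon_K(\cL_\gamma) \leq \theta^2$.
\end{proposition}
\begin{proof}
Let $\sigma_\nu$ be the thermal state with $\nu$ photons per mode, and put $X_{\nu, \mu} = \sigma_\nu^{1/2} D(\mu) \sigma_\nu^{1/2}$. We have
\begin{equation}
    \label{eqn:thermal}
    \chi_{X_{\nu, \mu}}(\xi) = \exp\Big({-\pi}(\nu + \tfrac{1}{2})(|\mu|^2 + |\xi|^2) - 2\pi\sqrt{\nu(\nu + 1)} \, \mu \cdot \xi\Big).
\end{equation}
Comparing characteristic functions gives
\begin{equation}
    \label{eqn:thermalloss}
    \cL_{1 - \gamma}(X_{\nu, \mu}) = \exp\left(-\frac{\pi(1 - \gamma)\nu}{2(\gamma\nu + 1)} |\mu|^2\right) X_{\gamma\nu, \mu'}, \qquad \mu' = \sqrt{\frac{\nu + 1}{\gamma\nu + 1}} \, \mu.
\end{equation}
Let $W = \sigma_\nu^{1/2} V_\Gamma$. By (G2),
\[
    |W\rangle\langle W| = K^{-1} \sum_{\mu \in \Gamma} \overline{P_\mu} \otimes X_{\nu, \mu}.
\]
The sum converges in trace norm, because H\"older's inequality gives $\|X_{\nu, \mu}\|_1^2 \leq \chi_{X_{\nu, \mu}}(-\mu)$.
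Setting $\xi = 0$ in \eqref{eqn:thermal} shows that $K W^* W \to I$ as $\nu \to \infty$.
Hence $\sqrt{K} \, W$ is within $o(1)$ of an isometry $V_\nu$.

Put $\Sigma = K^{-1} I \otimes \sigma_{\gamma\nu}$. By \eqref{eqn:thermalloss},
\[
    (\mathrm{id} \otimes \cL_{1 - \gamma})(|W\rangle\langle W|) = \Sigma^{1/2} (I + E) \Sigma^{1/2},
\]
where $E$ is self-adjoint, $\|E\| \leq \theta + o(1)$, and $\tr(\Sigma E) = \|W\|_2^2 - 1 = o(1)$.
The Hilbert--Schmidt operators $\Sigma^{1/2}(I + E)^{1/2}$ and $\Sigma^{1/2}$ are purifications of this operator and of $\Sigma$.
Their inner product is
\[
    \tr\big(\Sigma (I + E)^{1/2}\big) \geq \tr\big(\Sigma (I + \tfrac{1}{2}E - \tfrac{1}{2}E^2)\big) \geq 1 - \tfrac{1}{2}\theta^2 - o(1).
\]
By Lemma \ref{lem:decoupling}(2), the code $V_\nu$ has a recovery with infidelity at most $\theta^2 + o(1)$.
\end{proof}

\subsection{Displacement noise}

\begin{proof}[Proof of \eqref{eqn:shift}]
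Fix a smooth radial function $v \geq 0$ which is positive exactly on $|y| < \rho'/2$, with $\int v^2 = 1$.
Let $\cN$ be the random displacement channel with density $v^2$.
For $s \leq 1$, the density of $\cG_s$ is at least $c \, e^{-\pi\rho'^2/(4s)} v^2$.
The infidelity of a fixed encoding and recovery is the integral of a nonnegative function against the density, so
\[
    \varepsilon_K(\cG_s) \geq c \, e^{-\pi\rho'^2/(4s)} \, \varepsilon_K(\cN).
\]
Since $\rho' > d_K$ is arbitrary, it remains to show that $\varepsilon_K(\cN) > 0$.

A Stinespring isometry $\mathcal{S}\colon \cH \to L^2(\bR^n) \otimes \cH$ for $\cN$ is $(\mathcal{S}\psi)(y) = v(y) D(y) \psi$.
Define unitaries on the environment $L^2(\bR^n)$ by $(U(\xi)\phi)(y) = e^{\pi i \omega(y, \xi)} \phi(y + \xi)$.
By \eqref{eqn:weyl},
\[
    \mathcal{S}^* (U(\xi) \otimes I) \mathcal{S} = (v * v)(\xi) D(\xi), \qquad \text{so that} \qquad \tr(Y_j U(\xi)) = (v * v)(\xi) \, \chi_{X_j}(\xi).
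\]
The operators $U(\xi)$ also satisfy \eqref{eqn:weyl}.
By the Stone--von Neumann theorem, they are unitarily equivalent to $D(\xi) \otimes I$.
Thus $(v * v) \chi_{X_j} = \chi_{Y_j'}$, where $Y_j'$ is a partial trace of $Y_j$ and $\|Y_j'\|_1 \leq 2\sqrt{\varepsilon}$.
Since $v * v > 0$ on $|\xi| < \rho'$, we can apply Lemma \ref{lem:algebra} with $p = \beta \, e^{\pi|\xi|^2/2}/(v * v)$.
Then \eqref{eqn:common} gives $c \leq C\sqrt{\varepsilon}$, as required.
\end{proof}

Finally, let $K$ be admissible, and use the code in \eqref{eqn:correct}.
Applying $Z^{-1}$ and discarding the second tensor factor corrects every displacement of length less than $d_K/2 - \delta$.
Letting $\delta \to 0$, we obtain
\[
    \varepsilon_K(\cG_s) \leq \int_{|\xi| \geq d_K/2} s^{-N} e^{-\pi|\xi|^2/s} \dd \xi = \exp\left(-\frac{\pi d_K^2 + o(1)}{4s}\right).
\]
This gives equality in \eqref{eqn:shift} and completes the proof of Theorem \ref{thm:exponent}.

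\appendix

\section{Table of $q$-series}

Put $a = \Gamma(1/4)^4/(8\pi^3) = 0.69660196\ldots$. The classical values
\[
    H_2(i) = H_4(i) = a, \quad H_3(i) = 2a, \quad \eta(i)^{12} = \frac{a^3}{8}, \quad E_2(i) = \frac{3}{\pi}, \quad E_4(i) = 3a^2, \quad E_6(i) = 0,
\]
together with $3E_4' = E_2E_4 - E_6$, give the column $A(i)$ of Table \ref{tab:series}.
The last two columns bound $A^+/(\mathsf{C}q^k)$ for $u \geq 2\pi$, where $k = \frac{1}{2}$ for $\Psi_2$ and $k = 1$ otherwise.
The lower bound is the last displayed coefficient divided by $\mathsf{C}$, rounded down.
The upper bound is $e^{2\pi k} A^+(i)/\mathsf{C}$, rounded up.
For example, for $n = 8$ and $A = \Phi_0$ it comes from
\[
    \frac{e^{2\pi}}{120} \left(\frac{576}{a^2} - e^{2\pi} - 504\right) = 658.2\ldots.
\]
Entries that are not needed are omitted.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|l|c|c}
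\toprule
$n$ & $A$ & expansion & $A(i)$ & lower & upper \\
\midrule
$8$ & $\Phi_0$ & $q^{-1} + 504 + 73764q + \cdots$ & $576/a^2$ & $614$ & $659$ \\
 & $\Phi_1$ & $120 + 33840q + \cdots$ & $288/(\pi a^2)$ & $282$ & $308$ \\
 & $\Phi_2$ & $3600q + \cdots$ & $36/(\pi^2 a^2)$ & $30$ & $33.6$ \\
 & $\Psi_0$ & $q^{-1} + 784 + 96124q + \cdots$ & & $801$ & \\
 & $\Psi_1$ & $640 + 25600q + \cdots$ & $480/a$ & & $219$ \\
 & $\Psi_2$ & $5120q^{1/2} + \cdots$ & $192/a$ & & $53.2$ \\
\midrule
$24$ & $\Phi_0$ & $2q^{-2} + 5136q^{-1} + 516528 + 54092864q + \cdots$ & $451584/a^6$ & $412$ & $458$ \\
 & $\Phi_1$ & $840q^{-1} + 131040 + 22790880q + \cdots$ & $225792/(\pi a^6)$ & $173$ & $197$ \\
 & $\Phi_2$ & $2116800q + \cdots$ & $64(441/\pi^2 - 75a^2)/a^6$ & $16$ & $19$ \\
 & $\Psi_0$ & $2q^{-2} + 3120q^{-1} + 802912 + 83580224q + \cdots$ & & $637$ & \\
 & $\Psi_1$ & $3584q^{-1} + 630784 + 36341760q + \cdots$ & $430080/a^5$ & & $295$ \\
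 & $\Psi_2$ & $3670016q^{1/2} + \cdots$ & $32768/a^5$ & & $35.3$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The series used in Lemma \ref{lem:tail}.}
\label{tab:series}
\end{table}

\end{document}
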